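\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,algorithm,algorithmic}

\newcommand{\psep}[1]{P_{\text{SEP}}^{#1}}
\newcommand{\tsp}{\text{TSP}}
\newcommand{\sep}{\text{SEP}}
\newcommand{\gapp}{\text{Gap}^+}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Integrality Gap of the Traveling Salesman Problem is $4/3$ on Half-Integer Solutions Compatible with a Schnyder Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Schnyder Labelings and the Integrality Gap of the TSP}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The subtour relaxation of the metric Traveling Salesman Problem is conjectured to have integrality gap $4/3$.
We prove the bound $4/3$ for every half-integer degree-cut solution with planar support.
The bound persists when the nodes of such a solution are expanded into $1$-paths, or into arbitrary nested cycle cuts, provided that each expansion avoids one of the three possible pairings of the incident edges.
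The resulting class contains exponentially many vertices with $n+k$ non-zero components as $k$ grows, and its integrality gap is exactly $4/3$.
The proof uses no computation: a Schnyder labeling yields three acyclic subgraphs whose roundings average to exactly $4/3$ times the LP solution.
\end{abstract}

\section{Introduction}

Consider the complete graph $K_n=(V_n,E_n)$ with a non-negative metric cost $\bm c$, and write $\tsp(\bm c)$ for the cost of a cheapest Hamiltonian tour.
The \emph{Subtour Elimination Problem} minimizes $\bm{cx}$ over
$$
\psep n:=\{\bm x\ge \bm 0 \mid x(\delta(v))=2\ \ \forall v\in V_n,\quad x(\delta(S))\ge2\ \ \forall\, \emptyset\ne S\subsetneq V_n\},
$$
where $\delta(S)$ is the set of edges leaving $S$. Its optimal value is $\sep(\bm c)$.
The $4/3$-conjecture (see \cite{Goe}) asserts that $\tsp(\bm c)\le\frac43\sep(\bm c)$.
Following \cite{VVBM}, for $\bm x\in\psep n$ we put
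$$
\gapp(\bm x):=\sup\{\tsp(\bm c)/\bm{cx}\mid \bm c\text{ metric},\ \bm{cx}>0\}.
$$
This number bounds the integrality gap of every instance for which $\bm x$ is optimal.

Wolsey \cite{Wol} proved the upper bound $3/2$, and Karlin, Klein, and Oveis Gharan \cite{KKO22} lowered it by a very small constant.
Enumeration confirms the conjecture for small $n$ \cite{BB,CHP}.
Villa, Vercesi, Barta, and Mastrolilli \cite{VVBM} gave a computer-aided proof for vertices with at most $n+6$ non-zero components, and later for $n+8$ (see the account in \cite{Bha}).

Much of the work concerns \emph{half-integer} points, whose entries lie in $\{0,\frac12,1\}$. They are conjectured to be the worst case \cite{SWZ,BS}.
For these points, the papers \cite{KKO20,Gup,KT} brought the bound down to $1.49776$.
The value $4/3$ was obtained by Boyd and Carr \cite{BC} when the $\frac12$-edges form triangles.
Bhattacharjee \cite{Bha} extended this to all points for which $2\bm x$ splits into closed trails of length at most four.
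Jin, Klein, and Williamson \cite{JKW} obtained $4/3$ for \emph{cycle-cut} points, in which every non-singleton tight set is a union of two smaller ones.
At the opposite extreme are the \emph{degree-cut} points, in which only the cuts around single nodes are tight.
Here Haddadan and Newman \cite{HN} proved $31/21$ and Klein and Taziki \cite{KT} proved $1.4671$, both for even $n$.

\paragraph{Contribution and outlook.}
We reach the conjectured value for planar degree-cut points.

\begin{theorem}\label{thm:degree}
If $\bm x\in\psep n$ is a half-integer degree-cut point with planar support, then $\gapp(\bm x)\le\frac43$.
\end{theorem}

Theorem~\ref{thm:degree} is a special case of our main result, Theorem~\ref{thm:main}, which allows a cycle-cut structure inside every node.
Such a structure splits the four edges at the node into two pairs.
A Schnyder labeling of the planar graph forbids one of the three pairings at each node, and the theorem applies to every combination of the remaining ones.

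There is no restriction on the number of non-zero components or on the length of the cycles of $\frac12$-edges.
Every $3$-dimensional polytope with $k$ edges gives infinitely many covered vertices with $n+k$ non-zero components (Theorem~\ref{thm:vertices}).
The classical examples whose gap tends to $4/3$ are covered too.
We do not settle the conjecture for all half-integer points, nor for all of those with planar support; Section~\ref{sec:conclusion} identifies the obstacle.

Two ingredients come from earlier work on the TSP.
Rounding a subcubic graph with a random perfect matching, while dropping some edges instead of doubling them, is the idea of M\"omke and Svensson \cite{MS}.
Our treatment of cycle cuts is a version of the top-down construction of \cite{JKW}, phrased in terms of flows.
The new step is the use of Schnyder labelings to spread the savings evenly over all edges, which makes the argument work for arbitrary costs.

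\paragraph{Outline.}
Section~\ref{sec:background} states the results we use.
Section~\ref{sec:cores} defines the class of points, and Section~\ref{sec:three} constructs the three subgraphs.
Section~\ref{sec:rounding} presents and analyzes the rounding.
Section~\ref{sec:vertices} exhibits vertices in the class, and Section~\ref{sec:conclusion} discusses what remains open.
Two auxiliary proofs are in the appendix.

\section{Background material}\label{sec:background}

\subsection{Preliminaries from graph theory}

As in \cite{VVBM}, graphs have \emph{nodes} and polytopes have \emph{vertices}.
Graphs may have parallel edges.
An edge set is \emph{even} if it has even degree at every node.
A \emph{walk} is a non-negative integer vector on the edges, with even degrees and with connected spanning support.
Shortcutting shows that $\tsp(\bm c)\le\bm{cw}$ for every walk $\bm w$.

\begin{theorem}[\cite{Edm,NP}]\label{thm:twothirds}
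A connected bridgeless graph of maximum degree at most $3$ has a random even edge set $Z$ such that $\Pr[e\in Z]=\frac23$ for every edge $e$.
At each node of degree $3$, $Z$ misses exactly one edge.
\end{theorem}

This is immediate for a cycle.
Otherwise, one suppresses the nodes of degree $2$ and takes the complement of a random perfect matching with marginals $\frac13$.

An \emph{angle} of a plane graph is a pair of edges that are consecutive around a node; it belongs to that node and to one face.
The \emph{medial graph} of a plane graph $B$ has a node for each edge of $B$ and an edge for each angle.
Its faces correspond to the nodes and the faces of $B$.
Conversely, the faces of a connected $4$-regular plane graph $G$ can be properly colored black and white.
For either such coloring, $G$ is the medial graph of a plane graph $B$ whose nodes are the black faces.

\begin{theorem}[\cite{MSch}, see also \cite{FPS}]\label{thm:medial}
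In this situation, suppose that $G$ has at least four nodes, that its dual is simple, and that every $4$-cycle of its dual bounds a face.
Then $B$ is simple and $3$-connected.
\end{theorem}

The following result is due to Schnyder for triangulations and to Felsner in general. We state only the properties that we need.

\begin{theorem}[\cite{Sch,Fel01}]\label{thm:schnyder}
Let $B$ be a simple $3$-connected plane graph whose outer face is a triangle $a_1a_2a_3$.
Its inner angles can be labeled with $1,2,3$ so that:
\begin{enumerate}
\item every inner angle at $a_i$ has label $i$;
\item all three labels occur at every inner node and in every inner face;
\item all three labels occur among the four angles along an inner edge, and the two angles with the same label share a node or a face.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries from the literature on the integrality gap}

A \emph{$1$-path} of a fractional point $\bm x$ is a maximal path of edges of value $1$.
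In the notation of \cite{VVBM}, $\cF_k$ is the family of fractional vertices of $\psep n$, over all $n$, with $n+k$ non-zero components.
Its \emph{ancestors} $\cA_k$ are the members whose support has no node of degree $2$.
The \emph{successors} of a vertex are obtained by subdividing edges of value $1$, and they are again vertices \cite{BB}.
The members of $\cF_3$ consist of two $\frac12$-triangles joined by three $1$-paths, and their integrality gaps approach $4/3$ \cite{BB}.

\section{Families of points with a polyhedral core}\label{sec:cores}

For a half-integer $\bm x\in\psep n$, let $M_{\bm x}$ be the graph with $2x_e$ copies of each edge $e$.
It is $4$-regular and $4$-edge-connected.
A \emph{pairing} at a node is a partition of its four edges into two \emph{classes} of size two.

\begin{definition}[Core]
In a $4$-regular $4$-edge-connected graph with at least four nodes, let $u$ and $v$ be joined by two parallel edges.
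A \emph{reduction} deletes these edges and merges $u$ and $v$ into a \emph{compound} node.
The pairing of this node separates the two edges inherited from $u$ from the two inherited from $v$.
A \emph{core} of $\bm x$ is a graph obtained from $M_{\bm x}$ by zero or more reductions, together with the pairings of its compound nodes.
It is \emph{polyhedral} if it is planar and every cut with at least two nodes on each side has at least six edges.
\end{definition}

Reductions preserve $4$-regularity and $4$-edge-connectivity.
Each node of a core stands for a subset of $V_n$, called its \emph{cluster}.
For example, a $1$-path can be reduced to a compound node whose pairing separates the $\frac12$-edges at its two ends.
Cuts of a $4$-regular graph have even size, so the cut condition says that every cut of size four has a single node on one side.

\begin{definition}[Labeling]\label{def:labeling}
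Let a polyhedral core $G$ be drawn with an outer face bounded by a triangle $\Delta$, with edges $g_1,g_2,g_3$.
Let $F_i$ be the other face containing $g_i$.
Call a node \emph{inner} if it is not on $\Delta$, and call a bounded face \emph{ordinary} if it is none of $F_1,F_2,F_3$.
A \emph{labeling} assigns $1$, $2$, or $3$ to each edge so that:
\begin{description}
\item[(L1)] every edge of $F_i$ has label $i$;
\item[(L2)] all three labels occur on every ordinary face;
\item[(L3)] all three labels occur at every inner node, and the two edges with the same label are consecutive.
\end{description}
\end{definition}

\begin{lemma}\label{lem:exists}
Every polyhedral core has a drawing with a labeling.
\end{lemma}

\begin{proof}
A core with three nodes is a doubled triangle.
Draw it as two nested triangles and give each parallel pair its own label.

A polyhedral core $G$ with $N\ge4$ nodes is simple, since the ends of two parallel edges would define a cut of size at most four.
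Its $N+2$ faces have total length $4N$, so one of them is a triangle.
Make this face the outer one, and color the faces so that it is white.
Cycles of the dual are cuts of $G$, so Theorem~\ref{thm:medial} applies.
Hence $G$ is the medial graph of a $3$-connected graph $B$ with an outer triangle $a_1a_2a_3$, where $a_i$ corresponds to $F_i$.
The inner angles of $B$ are the edges of $G$ outside $\Delta$.
Label them by Theorem~\ref{thm:schnyder}, and give $g_i$ the label $i$.
\qed
\end{proof}

At a node of $\Delta$, the labels have the form $j,j,k,k$ in cyclic order, by (L1).
Together with (L3), this gives two facts about \emph{every} node.
Opposite edges have different labels, and exactly one pairing has a class whose two edges have the same label.
We call that pairing \emph{forbidden}.

\begin{definition}[Compatible point]
A half-integer point is \emph{compatible} if it has a polyhedral core with a labeling in which no compound node has its forbidden pairing.
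\end{definition}

By Lemma~\ref{lem:exists}, a point with a polyhedral core is compatible whenever each compound node pairs opposite edges.
This includes the points of Theorem~\ref{thm:degree}, for which $M_{\bm x}$ is itself a polyhedral core with no compound node.
In general, a suitable labeling can be searched for efficiently.

\begin{lemma}\label{lem:test}
Given a polyhedral core drawn with a triangular outer face, one can find in polynomial time a labeling in which no compound node has its forbidden pairing, or decide that none exists.
\end{lemma}

We can now state the main result.

\begin{theorem}\label{thm:main}
If $\bm x$ is compatible, then $\frac43\bm x$ is a convex combination of walks.
In particular, $\gapp(\bm x)\le\frac43$.
\end{theorem}

\section{Three acyclic subgraphs}\label{sec:three}

Fix a compatible point $\bm x$, with its core $G$ and its labeling.
At each node of $\Delta$ that is not compound, choose any pairing that is not forbidden.

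Color the faces of $G$ properly, and direct each edge so that its black face is on its right.
Every face boundary is then directed.
The two edges entering a node are opposite, and so are the two leaving it. Therefore
\begin{equation}\label{eq:distinct}
\begin{gathered}
\text{the two edges entering a node have different labels,}\\
\text{and so do the two edges leaving it.}
\end{gathered}
\end{equation}

Fix $i\in\{1,2,3\}$.
Name the nodes of $\Delta$ so that it is directed as $s\to t\to r\to s$ with $g_i=st$; these names depend on $i$.
Let $H_i$ be obtained from $G$ by deleting all edges with label $i$.
Let $D_i$ be obtained from $H_i$ by also deleting the edges $tr$ and $rs$ of $\Delta$.

In $H_i$, the node $r$ has degree $4$, the nodes $s$ and $t$ have degree $2$, and every inner node has degree $2$ or $3$.
In $D_i$, the in-degree and out-degree are $(0,1)$ at $s$, $(1,0)$ at $t$, and $(1,1)$ at $r$.
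By \eqref{eq:distinct}, both are positive at every inner node.

\begin{lemma}\label{lem:acyclic}
$D_i$ is acyclic. Every node and every edge of $D_i$ lies on a directed path from $s$ to $t$.
\end{lemma}

\begin{proof}
Delete the edges of $\Delta$ from $G$ and reverse the remaining edges of label $i$.
The resulting plane digraph $D$ contains $D_i$, and its bounded faces are the ordinary faces of $G$.
By (L2), each of them has a reversed edge and an edge that is not reversed.
Thus no bounded face of $D$ has a directed boundary.

Suppose that $D$ has a directed cycle, and choose one, $C$, that encloses as few faces as possible.
Since $C$ does not bound a face, some edge lies in its interior.
Every node strictly inside $C$ is inner, so it has an entering and a leaving edge.
Extend the edge forwards and backwards until it reaches $C$ at both ends or a node repeats.
In the first case, close the resulting path with a directed part of $C$, which is empty if its ends coincide.
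In both cases we find a directed cycle other than $C$ in the closed disc bounded by $C$.
It encloses fewer faces, a contradiction.

The second assertion follows because $s$ is the only source of $D_i$ and $t$ is its only sink.
\qed
\end{proof}

Let $\widehat H_i$ be obtained from $H_i$ by splitting $r$ into two nodes, one for each class of its pairing, and joining them by a new edge, the \emph{link}.

\begin{lemma}\label{lem:bridgeless}
$\widehat H_i$ is connected and bridgeless, and it has maximum degree $3$.
\end{lemma}

\begin{proof}
The degree bound follows from the degrees listed above.
Let $e$ and $f$ be the edges of $D_i$ entering and leaving $r$.
By (L1), $e$ has the label of $rs$, and $f$ has the label of $tr$.
The forbidden pairing at $r$ is therefore $\{e,rs\},\{f,tr\}$, and two cases remain.

Case 1: the pairing is $\{e,f\},\{tr,rs\}$.
Then $\widehat H_i$ is $D_i$ together with a new node adjacent to $s$, $t$, and $r$.
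By Lemma~\ref{lem:acyclic}, this graph is connected and each edge lies on a cycle through the new node.

Case 2: the pairing is $\{e,tr\},\{f,rs\}$.
Call the corresponding nodes $r'$ and $r''$, and direct the link from $r'$ to $r''$.
The edges of $D_i$ and the link form a connected spanning digraph $D'$, in which every edge lies on a directed path from $s$ to $t$.
The other edges of $\widehat H_i$ are $tr'$ and $r''s$.

Suppose that a cut $\delta(U)$ consists of one edge.
This edge belongs to $D'$, so it separates $s$ from $t$.
We may assume that $s\in U$ and $t\notin U$, and then the edge is directed out of $U$.
Since $tr'$ and $r''s$ do not cross the cut, we have $r'\notin U$ and $r''\in U$.
The link is thus a second edge of the cut, directed into $U$. This is a contradiction.
\qed
\end{proof}

\section{The rounding algorithm}\label{sec:rounding}

We construct a random walk on $M_{\bm x}$ that uses each edge $\frac23$ times in expectation.
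Every edge of $M_{\bm x}$ either belongs to the core or lies inside a cluster, and we treat the two kinds in turn.

\subsection{Rounding on the core}

Apply Theorem~\ref{thm:twothirds} to $\widehat H_i$ and discard the link.
This gives a random even edge set $Z_i$ of $H_i$ that contains each edge with probability $\frac23$.

Call an edge an \emph{anchor} of $H_i$ if it is the edge $tr$ of $\Delta$, or if it is the only edge of $D_i$ entering some node other than $t$.
Define a vector on the edges of $G$ by
\begin{equation}\label{eq:walk}
w^i_e:=\begin{cases}
1&\text{if } e\in Z_i,\\
2&\text{if } e\notin Z_i\text{ and $e$ is an anchor of $H_i$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:core}
Each $\bm w^i$ is a walk on $G$, and $\frac13\sum_{i=1}^3\mathbb E[w^i_e]=\frac23$ for every edge $e$ of $G$.
\end{lemma}

\begin{proof}
The degrees are even because $Z_i$ is even.
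Every node $v\ne s,t$ is entered by an edge of $D_i$ with positive multiplicity.
Indeed, if only one edge of $D_i$ enters $v$, it is an anchor.
If two do, then $v$ is an inner node of degree $3$, and $Z_i$ misses at most one of them.
By Lemma~\ref{lem:acyclic}, following these edges backwards leads from $v$ to $s$.
The anchor $tr$ connects $t$ as well, so $\bm w^i$ is a walk.

For a given $i$, an edge plays one of three roles.
It is deleted, with mean $0$; it is an anchor, with mean $\frac43$; or it is another edge of $H_i$, with mean $\frac23$.
It suffices to show that each edge $e$ plays each role for exactly one $i$.
\begin{itemize}
\item Suppose that $e$ enters an inner node $v$, and let $e'$ be the other edge entering $v$.
Their labels differ by \eqref{eq:distinct}.
The edge $e$ is deleted when $i$ is its own label, and it is an anchor when $i$ is the label of $e'$.
For the third label both edges belong to $D_i$, so $e$ is not an anchor.
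\item Suppose that $e$ is not on $\Delta$ and enters a node $v$ of $\Delta$.
As $i$ varies, $v$ is named $s$, $r$, and $t$ once each.
In these cases $e$ is, respectively, deleted, an anchor, and another edge of $H_i$.
\item An edge of $\Delta$ is named $st$, $tr$, and $rs$ once each, with the same three outcomes. \qed
\end{itemize}
\end{proof}

\subsection{Rounding inside the clusters}

Let $\Gamma:=\Z_2\times\Z_2$.
There are three non-zero homomorphisms $\chi:\Gamma\to\Z_2$, which we call \emph{characters}.
Each non-zero element of $\Gamma$ is mapped to $0$ by exactly one character, and different elements are mapped to $0$ by different characters.
We read the values of characters as the integers $0$ and $1$.

Let $v$ be a node at any stage of the sequence of reductions, and let $S$ be its cluster.
A map $\varphi:\delta(S)\to\Gamma$ is \emph{admissible} for $v$ if its four values sum to zero and, when $v$ is compound, their sum over a class of the pairing is non-zero.

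\begin{lemma}\label{lem:cluster}
Let $\varphi$ be admissible for $v$.
There are random non-negative integer vectors $\bm y^\chi$ on the edges inside $S$, one for each character $\chi$, such that:
\begin{enumerate}
\item the support of $\bm y^\chi$ connects $S$;
\item $\bm y^\chi+\chi\circ\varphi$ has even degree at every node of $S$;
\item $\sum_\chi\mathbb E[y^\chi_e]=2$ for every edge $e$ inside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$. There is nothing to prove for $|S|=1$.
Otherwise, $v$ was formed from nodes $a$ and $b$ joined by two edges $p$ and $q$.
Both classes at $v$ have the same sum $\sigma\ne0$.
For $\tau\in\Gamma$, extend $\varphi$ by
$$
\varphi(p):=\tau,\qquad \varphi(q):=\tau+\sigma.
$$
The values then sum to zero at $a$ and at $b$.

At most one choice of $\tau$ is not admissible for $a$.
There is no condition if $a$ is not compound.
If $\{p,q\}$ is a class at $a$, its sum is $\sigma\ne0$.
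Otherwise $a$ has a class $\{p,e\}$ with $e\ne q$, and only $\tau=\varphi(e)$ is excluded.
The same holds for $b$, so at least two choices are admissible for both nodes.

Case 1: one of these choices lies outside $\{0,\sigma\}$.
Take it, and set $y^\chi_p:=\chi(\varphi(p))$ and $y^\chi_q:=\chi(\varphi(q))$.
The values $\varphi(p)$ and $\varphi(q)$ are distinct and non-zero.
Hence every $\bm y^\chi$ uses $p$ or $q$, and each of the two edges has total multiplicity $2$ over the three characters.

Case 2: the choices are exactly $0$ and $\sigma$.
Take one of them uniformly at random.
One of $p,q$ now has value $\sigma$, and the other has value $0$.
In $\bm y^\chi$, give the first multiplicity $2-\chi(\sigma)$ and the second multiplicity $0$.
Every $\bm y^\chi$ uses the first edge, whose total multiplicity is $4$.
Thus each of $p,q$ has expected total multiplicity $2$.

In both cases, $\bm y^\chi$ has the parity of $\chi\circ\varphi$ on $p$ and $q$, and it joins the clusters of $a$ and $b$.
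Applying the induction hypothesis to $a$ and $b$, with the extended map, completes the construction.
\qed
\end{proof}

To combine the two steps, we show that around a single node the set $Z_i$ is distributed like a random character of an admissible map.

\begin{lemma}\label{lem:local}
Fix $i$ and a compound node $v$ of $G$.
There is a random admissible map $\varphi$ such that, for a uniform character $\chi$ independent of $\varphi$, the vector $\chi\circ\varphi$ has the same distribution as the incidence vector of $Z_i\cap\delta(v)$.
\end{lemma}

\begin{proof}
Give the value $0$ to the edges of label $i$, and distinguish cases by the degree of $v$ in $H_i$.

If the degree is $3$, then $Z_i$ misses exactly one of the three edges, each with probability $\frac13$.
Give them the three non-zero values.
The four values at $v$ are distinct, so every class has a non-zero sum.

If the degree is $2$, then $Z_i$ contains both edges with probability $\frac23$, and neither otherwise.
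Give both the same non-zero value.
They form a class of the forbidden pairing, because the other two edges have label $i$.
By compatibility they lie in different classes of the pairing of $v$, so $\varphi$ is admissible.

If the degree is $4$, then $v=r$. Write its classes as $\{e,e'\}$ and $\{f,f'\}$.
With probability $\frac13$ the link is missed, and all four edges belong to $Z_i$.
Otherwise exactly one edge of each class is missed.
Each edge is missed with probability $\frac13$.
Hence, for some $\theta\in[0,1]$, the missed pair is $\{e,f\}$ or $\{e',f'\}$ with probability $\theta/3$ each, and it is $\{e,f'\}$ or $\{e',f\}$ with probability $(1-\theta)/3$ each.
Take distinct non-zero $\alpha,\beta\in\Gamma$.
Give $(e,e',f,f')$ the values $(\alpha,\beta,\alpha,\beta)$ with probability $\theta$, and $(\alpha,\beta,\beta,\alpha)$ otherwise.
Each class has sum $\alpha+\beta\ne0$, and $\chi\circ\varphi$ has the required distribution.
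\qed
\end{proof}

The complete procedure is Algorithm~\ref{alg:round}.

\begin{algorithm}
\caption{Rounding a compatible point}\label{alg:round}
\begin{algorithmic}[1]
\STATE \textsc{input}: a compatible point $\bm x$, with its core $G$ and its labeling
\STATE Choose $i\in\{1,2,3\}$ uniformly, sample $Z_i$, and form $\bm w^i$ by \eqref{eq:walk}.
\FOR{each compound node $v$ of $G$}
\STATE Sample $(\varphi,\chi)$ as in Lemma~\ref{lem:local}, conditioned on $\chi\circ\varphi$ agreeing with $Z_i$ on $\delta(v)$.
\STATE Apply Lemma~\ref{lem:cluster} to $\varphi$ with fresh randomness, and set $\bm y_v:=\bm y^\chi$.
\ENDFOR
\STATE Return $\bm w:=\bm w^i+\sum_v\bm y_v$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorems~\ref{thm:main} and~\ref{thm:degree}]
Consider the output $\bm w$ as a vector on $M_{\bm x}$.
Each cluster is connected by Lemma~\ref{lem:cluster}, and the clusters are connected to one another by Lemma~\ref{lem:core}.
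A node of $G$ that is not compound has even degree by Lemma~\ref{lem:core}.
On the boundary of any other cluster, $\bm w^i$ has the parity of $\chi\circ\varphi$, so the nodes in that cluster have even degree by Lemma~\ref{lem:cluster}.
Thus $\bm w$ is a walk.

Each edge of the core has mean $\frac23$ by Lemma~\ref{lem:core}.
Now fix $i$ and a compound node.
After averaging over $Z_i$, the pair $(\varphi,\chi)$ has the unconditioned distribution of Lemma~\ref{lem:local}, in which $\chi$ is uniform and independent of $\varphi$.
By Lemma~\ref{lem:cluster}, each edge inside the cluster has mean $\frac23$ as well.

Adding the multiplicities of the $2x_e$ copies of each edge $e$ gives a random walk on $K_n$ with expectation $\frac43\bm x$.
For every metric $\bm c$, some outcome costs at most $\frac43\bm{cx}$.
This proves Theorem~\ref{thm:main}.
Theorem~\ref{thm:degree} follows because its points are compatible, as observed in Section~\ref{sec:cores}.
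\qed
\end{proof}

\section{Vertices with arbitrarily many edges}\label{sec:vertices}

Fractional degree-cut points are not vertices, since every vertex has edges of value $1$ \cite{BB}.
Expanding the nodes of the core into $1$-paths does produce vertices.

\begin{theorem}\label{thm:vertices}
Let $G$ be a polyhedral core with $k$ nodes.
There is an ancestor in $\cA_k$ with core $G$ whose $\frac12$-edges form a triangle and a cycle of length $2k-3$, such that this ancestor and all its successors are compatible.
\end{theorem}

For $k=3$ we obtain all of $\cF_3$.
Hence the supremum of the integrality gap over instances with a compatible optimal solution is exactly $4/3$.

For larger $k$, the core can be the medial graph of any $3$-connected planar graph with $k$ edges, by the converse of Theorem~\ref{thm:medial} \cite{MSch}.
The number of these graphs grows exponentially in $k$ \cite{Tut}, and a medial graph determines such a graph up to duality.
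Contracting the edges of value $1$ recovers the core from the ancestor.
Theorem~\ref{thm:main} therefore covers exponentially many ancestors of order $k$, together with all their successors.

\section{Conclusion}\label{sec:conclusion}

We proved the bound $4/3$ for planar half-integer degree-cut points and for their compatible expansions.
Two restrictions separate this result from a bound for every half-integer point whose core has no non-trivial tight cut.

The first is the forbidden pairing.
Suppose that a $1$-path has this pairing at an inner node.
In one of the three subgraphs, both $\frac12$-edges at one end of the path are deleted, and the path must always be doubled.
Its mean multiplicity is then $\frac13(2+\frac43+\frac43)=\frac{14}{9}$.
Our argument does not repair this loss, so it leaves out some points with planar support.

The second is planarity.
We used it only to obtain an Eulerian orientation and a labeling with the local properties of Section~\ref{sec:three}, for which the three digraphs $D_i$ are acyclic.
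The rounding applies unchanged to any core with such a structure.
It would be interesting to know which non-planar cores have one.

\appendix

\section{Auxiliary proofs}

\begin{proof}[of Lemma~\ref{lem:test}]
We use a form of Felsner's encoding of Schnyder labelings by orientations \cite{Fel04}.
At the nodes of $\Delta$, the forbidden pairings are fixed by (L1) and can be checked directly.
For the other nodes, consider selections of one angle at each inner node such that:
\begin{description}
\item[(a)] every angle of $F_1,F_2,F_3$ at an inner node is selected;
\item[(b)] an ordinary face of length $m$ contains exactly $m-3$ selected angles.
\end{description}
We claim that these selections are exactly those obtained from labelings by selecting, at each inner node, the angle whose two edges have the same label.

Consider a labeling, and let $G$ have $N$ nodes.
Property (a) follows from (L1).
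The label changes at three angles of each inner node.
At each node of $\Delta$, it changes at one angle outside the outer face.
This gives $3N-6$ changes, all in the $N-2$ ordinary faces.
By (L2) each such face has at least three changes, and hence exactly three. This is (b).

Conversely, consider a selection.
Form a plane graph whose nodes are the edges of $G$ outside $\Delta$ and whose edges are the angles between them.
It is connected, and its bounded faces correspond to the inner nodes and the ordinary faces of $G$.
Direct each angle clockwise around the face of $G$ containing it.
Give it increment $0$ if it is selected, and $1$ otherwise.
Every bounded face is then a directed cycle with total increment $3$.
The increments are therefore the differences of an assignment of labels in $\Z_3$, and this assignment satisfies (L2) and (L3).

By (a), the labels are constant on each path $F_i-g_i$.
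Any two of these paths meet at a node of $\Delta$ in an angle with increment $1$, so their labels differ.
Rename the labels so that $F_i-g_i$ has label $i$, and give $g_i$ that label too. This proves the claim.

A compound inner node has its forbidden pairing exactly when its selected angle is one of its classes.
After excluding those angles, finding a selection is a bipartite assignment problem between inner nodes and faces.
It can be solved by one maximum flow computation.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vertices}]
Take a labeling of $G$.
A choice of a pairing at every node splits the edges into closed trails.
At the nodes of $\Delta$, pair the two edges of $\Delta$; this pairing is not forbidden.
At the inner nodes, choose pairings that are not forbidden and that minimize the number of trails.

We now use Kotzig's switching argument \cite{Kot}.
If two different trails met at an inner node, each of the other two pairings would merge them, and one of these is not forbidden.
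So only one trail passes through each inner node.
At a node of $\Delta$, the two edges outside $\Delta$ are paired with each other.
The graph obtained by deleting the edges of $\Delta$ is connected, since $G$ is $4$-edge-connected.
Its $2k-3$ edges therefore form a single trail.

Split every node into two according to its pairing, and join the two by an edge of value $1$.
Give the edges of $G$ the value $\frac12$.
The resulting vector $\bm x$ has $2k$ nodes and $3k$ support edges, and it satisfies the degree equations.
Its $\frac12$-edges form a triangle and a cycle of length $2k-3$.

We check the cut constraints as in \cite[Lemma 4]{Bha}.
A cut containing two edges of value $1$ is satisfied.
A cut containing none is a cut of $G$, so it has at least four $\frac12$-edges.
Suppose that $\delta(U)$ contains exactly one edge of value $1$, arising from the node $v$.
It contains an even number of $\frac12$-edges.
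If it contained none, consider the nodes of $G$ with both copies in $U$.
They would form a non-empty set whose cut consists of just the two edges at the copy of $v$ in $U$.
This contradicts $4$-edge-connectivity. Hence $\bm x\in\psep{2k}$.

Once the entries equal to $0$ or $1$ are fixed, the degree equations on the two odd cycles force all remaining entries to equal $\frac12$.
Thus $\bm x$ is a vertex, and it belongs to $\cA_k$.
In $\bm x$ and in any of its successors, reducing each $1$-path from one end to the other gives $G$ with the chosen pairings.
None of these pairings is forbidden, so all these vertices are compatible.
\qed
\end{proof}

\end{document}
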